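# Multiranks determine zigzag modules: a proof by one triangular identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chindris, Kang and Kline proved that a persistence module over a finite zigzag poset is determined by its multiranks. We give a half-page proof, valid for every orientation and every field. Each multirank is an alternating sum of the numbers of bars containing certain intervals, and this system of equations is triangular with diagonal entries ±1. The only input is the existence of an interval decomposition, of which we include a short proof.

## 1. Introduction

### The theorem

Let $K$ be a field. Let $(P,\preceq)$ be a zigzag poset on $\{1,\dots,n\}$, so its Hasse diagram is the path $1 - 2 - \cdots - n$ with an arbitrary orientation. The symbols $<$, $\le$ and $[i,j]$ refer to the usual order of the integers.

A *module* $M$ consists of a finite-dimensional $K$-vector space $M_x$ at each vertex and a linear map along each arrow. For $x\preceq y$, write $M_{yx}\colon M_x\to M_y$ for the composite map. For $i<j$ let

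$$
T_{ij}(M)\colon \bigoplus_{x\ \preceq\text{-minimal in }[i,j]} M_x\ \longrightarrow \bigoplus_{y\ \preceq\text{-maximal in }[i,j]} M_y
$$

be the map whose $(y,x)$ block is $M_{yx}$ if $x\prec y$ and $0$ otherwise. The *multiranks* of $M$ are

$$
r_{ij}=\operatorname{rank}T_{ij}(M)\quad(i<j),\qquad r_{ii}=\dim M_i .
$$

Put $R(M)=(r_{ij})_{i\le j}$. This is the vector $R(M)$ of [CKK], because the nilpotent operator used there has $T_{ij}(M)$ as one block and is zero elsewhere.

**Theorem 1** ([CKK, Theorem 1]). *For modules $M$ and $N$ over any finite zigzag poset, $R(M)=R(N)$ if and only if $M\cong N$.*

In particular, Thomas's multirank conjecture [Th, 3.2.12] holds for zigzag posets.

The *interval module* $I_{[a,b]}$ has $K$ at the vertices of $[a,b]$, identity maps between them, and $0$ elsewhere. Every module is a direct sum of interval modules [Ga], which we call its *bars*.

### Previous proofs

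Theorem 1 is older than its name in persistence theory. The $r_{ij}$ are the *rank parameters* of Abeasis and Del Fra [AD], who showed in 1985 that they determine the orbits and orbit closures of type $A$ quiver representations. We rely on the restatement of this result in [XZ, §2.1] and have not compared our argument with the original text. The case $n=3$ also appears in [KMo, Proposition A.9].

The following three proofs all start from the interval decomposition.

1. **Lattice generation.** In [CKK, §3] the vectors $R(M)$ are shown to generate $\mathbb Z^{\binom{n+1}{2}}$. The proof is an induction on $n$. It has cases according to the directions of the last three arrows, and one case contains a second induction.

2. **Homomorphism spaces.** For alternating orientations, Kinser and Rajchgot [KR, §3.1] match the maps $T_{ij}$ with projective resolutions of the interval modules. The matching depends on the types of the endpoints. They then apply Auslander's theorem [Au] that the numbers $\dim\operatorname{Hom}(X,M)$ determine $M$. Kus and Reineke [KuR, §3.3] use this method for arbitrary orientations, with differently indexed matrices.

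3. **Direct inversion.** Again for alternating orientations, [KR, §3.2] computes the ranks on a single bar and gives a signed four-term formula for the multiplicities. It is verified by cases, according to where the ends of a bar fall among five segments. One case is written out and the rest are left to the reader. For arbitrary orientations, Xu and Zhang [XZ, §5] pass between ranks and multiplicities through Zelevinsky permutations.

### What is new

Our contribution is identity (1) below and the proof it gives. We have not found this identity in the literature. The two other ingredients are known: the rank on a single bar (see [KR, §3.2] for the alternating case), and the inclusion–exclusion formula (2) (see [KMe]).

The matrix expressing multiranks in terms of multiplicities is in general not triangular for any ordering of the intervals. Already for $1\to2\leftarrow3$ we have $r_{13}(I_{[1,2]})=r_{12}(I_{[1,3]})=1$. The system becomes triangular if we count the bars that *contain* an interval instead of the bars that *equal* it.

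As a result, the proof needs no projective resolutions, no theorem of Auslander, no inversion formula for the multiranks, and no cases according to orientation. It also does not use uniqueness of the decomposition.

## 2. Proof of Theorem 1

Isomorphic modules have the same multiranks. For the converse, choose a decomposition

$$
M\cong\bigoplus_{a\le b} I_{[a,b]}^{\,m(a,b)} .
$$

Its existence is proved in §3. It suffices to recover the numbers $m(a,b)$ from $R(M)$.

Let $c(i,j)$ be the number of bars containing $[i,j]$. Then $c(i,i)=r_{ii}$.

For $i<j$, list the minimal and maximal elements of $[i,j]$ together as

$$
i=e_0<e_1<\dots<e_k=j .
$$

These points cut $[i,j]$ into its maximal directed paths. So minima and maxima alternate in the list, and two distinct members are comparable exactly when they are consecutive. We claim that

$$
\boxed{\ r_{ij}=\sum_{0\le p<q\le k}(-1)^{q-p-1}\,c(e_p,e_q).\ }\tag{1}
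$$

Both sides are sums over the bars, so we may assume that $M$ is a single bar. It contains $s\ge0$ of the points $e_p$, and they are consecutive in the list. Label them $1,\dots,s$.

*Left side.* Up to transposition, $T_{ij}(M)$ has rows labelled $2,4,\dots$ and columns labelled $1,3,\dots$. An entry is $1$ if the two labels are consecutive and $0$ otherwise. Row $2t$ has its first $1$ in column $2t-1$. So the matrix is in echelon form with no zero row, and its rank is $\lfloor s/2\rfloor$.

*Right side.* For $1\le d<s$, the bar contains exactly $s-d$ of the intervals $[e_p,e_{p+d}]$, and for $d\ge s$ it contains none. So the sum is
$$(s-1)-(s-2)+(s-3)-\cdots\pm1=\lfloor s/2\rfloor .$$

This proves (1).

In (1), the term $c(i,j)$ has coefficient $\pm1$, and every other term belongs to a shorter interval. By induction on $j-i$, the vector $R(M)$ therefore determines every $c(i,j)$. Finally, a bar equals $[a,b]$ exactly when it contains $[a,b]$ but neither $a-1$ nor $b+1$. Hence

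$$
m(a,b)=c(a,b)-c(a-1,b)-c(a,b+1)+c(a-1,b+1),\tag{2}
$$

where $c$ vanishes on intervals that leave $[1,n]$. So $R(M)$ determines every $m(a,b)$. $\qquad\blacksquare$

## 3. Existence of an interval decomposition

To make the proof self-contained, we prove the one fact used above. It is the type $A$ case of Gabriel's theorem [Ga]. The idea of carrying a filtration along the zigzag is well known; see [CdS], and see [Ri] for another short proof.

A *barcode basis* of $M$ is a choice of a basis $B_x$ of each $M_x$ in which every arrow has a partial permutation matrix. This means a $0/1$ matrix with at most one $1$ in each row and each column. Given a barcode basis, join each basis vector to its nonzero images under the arrows. Each vector has at most one neighbour on the left and at most one on the right. So each connected component spans an interval module, and $M$ is their direct sum.

It remains to find a barcode basis. Call a basis *adapted* to a subspace if it contains a basis of that subspace.

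**Lemma 2.** *For every module $M$ and every chain of subspaces $0=U_0\subseteq\dots\subseteq U_\ell=M_n$, there is a barcode basis with $B_n$ adapted to all the $U_t$.*

*Proof.* Use induction on $n$, for all orientations at once. For $n=1$, extend bases successively along the chain.

Let $n>1$. Passing to dual spaces, transposed maps, annihilators and dual bases reverses all arrows and gives an equivalent problem. So we may assume that the last arrow is $f\colon M_{n-1}\to M_n$. Put $W=\operatorname{im}f$.

By induction, the restriction of $M$ to $[1,n-1]$ has a barcode basis with $B_{n-1}$ adapted to all the $f^{-1}(U_t)$, including $\ker f=f^{-1}(U_0)$. So $f$ kills some vectors of $B_{n-1}$ and maps the others bijectively onto a basis $B$ of $W$. This basis is adapted to each $f(f^{-1}U_t)=U_t\cap W$.

Choose a basis of $M_n/W$ adapted to the images of the $U_t$. Lift each of its vectors to the first $U_t$ whose image contains it. These lifts together with $B$ form a basis $B_n$ of $M_n$, in which $f$ has a partial permutation matrix. The number of vectors of $B_n$ lying in $U_t$ is at least
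$$\dim(U_t\cap W)+\dim\big((U_t+W)/W\big)=\dim U_t ,$$
so $B_n$ is adapted to $U_t$. $\qquad\blacksquare$

The proof of Theorem 1 is now complete. Nothing below is needed for it.

## 4. Two consequences of the identity

The key proposition of [CKK, §3], which takes up most of the proof there, follows at once.

**Corollary 3.** *The vectors $R(I_{[a,b]})$, $1\le a\le b\le n$, form a $\mathbb Z$-basis of $\mathbb Z^{\binom{n+1}{2}}$.*

*Proof.* They are the columns of the linear map $m\mapsto c\mapsto r$. Order the intervals by length. Then both factors are triangular integer matrices with diagonal entries $\pm1$: the first by the definition of $c$, and the second by (1) and $r_{ii}=c(i,i)$. $\qquad\blacksquare$

The number $c(i,j)$ is the generalized rank of $M$ over $[i,j]$ in the sense of Kim and Mémoli [KMe]. It can be written using at most four multiranks. Put $\rho(a,b)=r_{ab}$ for $a<b$ and $\rho(a,b)=0$ for $a\ge b$.

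**Corollary 4.** *For $i<j$ and $e_0,\dots,e_k$ as in §2,*

$$
c(i,j)=(-1)^{k-1}\big(\rho(e_0,e_k)-\rho(e_1,e_k)-\rho(e_0,e_{k-1})+\rho(e_1,e_{k-1})\big).
$$

*Proof.* For $u<v$, the minimal and maximal elements of $[e_u,e_v]$ are $e_u,\dots,e_v$. So (1) gives

$$
\rho(e_u,e_v)=\sum_{u\le p<q\le v}(-1)^{q-p-1}c(e_p,e_q).
$$

This also holds for $u\ge v$, when the sum is empty. In the stated combination, only the term $(p,q)=(0,k)$ survives. $\qquad\blacksquare$

For example, take $1\to2\to3\leftarrow4\to5\to6\leftarrow7$. The list for $[1,7]$ is $1,3,4,6,7$, so the number of bars of full length is $r_{16}+r_{37}-r_{17}-r_{36}$.

## Appendix. The stability theorem

The paper [CKK] contains a second theorem, on stability, which is independent of Theorem 1. For completeness we give a direct proof. The argument is the standard one for erosion distances and landscapes [Pa, Pu, Vi], and we claim no novelty for it.

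Modules are now pointwise finite-dimensional over $\mathbb Z^d$ or $\mathbb R^d$, with the product order $\le$. A scalar $\varepsilon\ge0$, integral in the case of $\mathbb Z^d$, also denotes the vector $(\varepsilon,\dots,\varepsilon)$. Write $d_I$ for the interleaving distance.

Let $\operatorname{rk}_A(x,y)$ be the rank of $A_{yx}$ if $x\le y$, and $\infty$ otherwise. The erosion distance $d_E(A,B)$ is the infimum of those $\varepsilon$ for which, for all $x,y$,

$$
\operatorname{rk}_A(x-\varepsilon,y+\varepsilon)\le \operatorname{rk}_B(x,y)
\quad\text{and}\quad
\operatorname{rk}_B(x-\varepsilon,y+\varepsilon)\le \operatorname{rk}_A(x,y).\tag{3}
$$

The landscape of $A$ is

$$
\lambda_A(k,x)=\sup\{t>0:\ \operatorname{rk}_A(x-h,x+h)\ge k\ \text{ whenever }\|h\|_\infty\le t\}.
$$

Here $\sup\emptyset=0$, and two infinite values are at distance $0$.

Let $S=(S_1,\dots,S_n)$ be pairwise disjoint finite sets of points. Put $M_S=\bigoplus_{z\in S_1\cup\dots\cup S_n}M[z]$, where $M[z]_x=M_{x+z}$. Let $T$ be the endomorphism of $M_S$ whose $(w,z)$ block is the structure map $M[z]\to M[w]$ if $z\in S_l$, $w\in S_{l+1}$ for some $l$ and $z<w$, and is zero otherwise. The Jordan modules of [CKK] are $M_S^i=\operatorname{im}T^i$.

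**Theorem 5.** *For $i\ge0$, $A=M^i_S$ and $B=N^i_S$,*
$$\|\lambda_A-\lambda_B\|_\infty\le d_E(A,B)\le d_I(M,N).$$

Taking maxima over $0\le i\le n-1$ gives [CKK, Theorem 2].

*Proof.* A morphism of modules, applied to each summand, commutes with $T$. So an $\varepsilon$-interleaving of $M$ and $N$ induces one of $A$ and $B$. For $x\le y$, the map $A_{x-\varepsilon}\to A_{y+\varepsilon}$ then factors through $B_x\to B_y$, and likewise with $A$ and $B$ exchanged. This gives (3), which is trivial for $x\not\le y$. The second inequality follows.

Now suppose that (3) holds, and let $t>\varepsilon$ belong to the set defining $\lambda_A(k,x)$. If $\|h\|_\infty\le t-\varepsilon$, then
$$\operatorname{rk}_B(x-h,x+h)\ge\operatorname{rk}_A(x-h-\varepsilon,\,x+h+\varepsilon)\ge k .$$
Hence $\lambda_B\ge\lambda_A-\varepsilon$. Exchanging $A$ and $B$ gives the first inequality. $\qquad\blacksquare$
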